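\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\newenvironment{proofof}[1]{\begin{trivlist}\item[]{\it Proof of #1.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\mc{{\mathbb{C}}}
\def\mk{{\mathbb{K}}}
\def\hk{\widehat{\mathbb{K}}}
\def\ma{{\mathbb{A}}}
\def\calf{{\mathcal{F}}}
\def\cala{{\mathcal{A}}}
\def\cale{{\mathcal{E}}}
\def\cals{{\mathcal{S}}}
\def\calt{{\mathcal{T}}}
\def\calo{{\mathcal{O}}}
\def\lqm{{\mathcal{L}}_q(M)}
\def\funqg{\calf_q(G)}
\def\orb{O_{\xi}^{{\mathrm{cl}}}}
\def\hr{\widehat{R}}
\def\der{{\mathfrak{d}}}
\def\mm{{\mathfrak{m}}}
\def\cyc{\sum_{{\mathrm{cyc}}}}
\def\qtr{{\mathrm{Tr}}_q}

\begin{document}

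\title{All quantum deformations of the closure\\ of a conjugacy class of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum deformations of the closure of an arbitrary conjugacy class of complex matrices are classified up to isomorphism. Over $\mc[[q-1]]$ each of them is a twist of a member of one family, parametrized by a smooth affine variety. If at most one eigenvalue has a non-trivial Jordan block, then no twists occur and the classification holds over $\mc[q]_{(q-1)}$. For nilpotent matrices there are at most three series of deformations.
\end{abstract}

\noindent MSC: 16T20; 20G42; 17B37; 53D55

\noindent Keywords: coadjoint orbit; quantum homogeneous space; reflection equation; comodule algebra; invariant Hilbert scheme

\section{Introduction}\label{sec:intro}

Let $G=SL(n,\mc)$ act on the space $M$ of complex $n\times n$ matrices by $\xi\mapsto g^{-1}\xi g$, and let $\orb$ be the Zariski closure of the orbit of $\xi$. Its coordinate ring $\calf(\orb)$ is a right comodule algebra over $\calf(G)$. Our aim is to find all the ways in which this algebra can follow the deformation of $\calf(G)$ to the quantum coordinate ring $\funqg$.

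Put $h=q-1$. The Hopf algebra $\funqg$ is taken over $\mk=\mc[q]_{(q-1)}$, and we shall also use the completion $\hk=\mc[[h]]$. For $k=\mk$ the following notion is that of Domokos \cite{dom}.

\begin{definition}\label{def:qdef}
{\rm Let $k$ be $\mk$ or $\hk$. A {\it quantum deformation over $k$} of an affine $G$--variety $V$ is a right $k\otimes_{\mk}\funqg$--comodule algebra $A$, free as a $k$--module, such that $A/hA\cong\calf(V)$ as $\calf(G)$--comodule algebras.}
\end{definition}

The main theorem of \cite{dom} concerns the set $P$ of matrices with simple non-zero eigenvalues and at most one nilpotent Jordan block. For $\xi\in P$ it provides one quantum deformation of $\orb$ over $\mk$, a quotient of the reflection equation algebra $\lqm$. Here we drop the restriction on $\xi$ and determine {\it all} quantum deformations of $\orb$ over $\hk$, together with the isomorphisms between them (Theorem~\ref{thm:all}). Nothing is assumed about their Poisson bracket or their relation to $\lqm$. If at most one eigenvalue of $\xi$ has a Jordan block of size greater than one, we obtain the classification over $\mk$ as well (Theorem~\ref{thm:rational}). This covers $P$, the semisimple matrices and the nilpotent matrices.

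Much is known for semisimple $\xi$. Donin and Mudrov \cite{dm} presented quantized semisimple orbits by generators and relations. Building on \cite{dgs}, Donin \cite{donin} classified their formal quantizations by formal paths in a smooth variety of Poisson brackets; see Hoshino \cite{hoshino} for non-formal results of this kind. For non-closed orbits, the results known to us are constructions of particular deformations. Besides \cite{dom}, we mention the families obtained from generalized Verma modules in Section 3.2 of \cite{dm}, which include degenerations of semisimple orbits, and the quantum version of Kostant's theorem in \cite{ay}. So the new point is the completeness of our list for non-closed orbits. It appears to be new already for the variety of nilpotent $3\times 3$ matrices. A parallel result with undeformed symmetry group is Losev's classification \cite{losev} of the filtered quantizations of conical symplectic singularities.

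We replace the reflection equation by a relation depending on an antisymmetric polynomial $\gamma$ in two variables. The condition to be imposed on $\gamma$ does not involve $q$. Up to normalization, it is Van den Bergh's identity \cite{vdb} for a double quasi-Poisson bracket, which Fairon \cite{fairon} solved on $\mc[x]$; we need its solutions on the quotients of $\mc[x]$, in families. We then compare a universal deformation ring with its reduction modulo $h$. The Jacobi identity and a theorem of Jansou and Ressayre \cite{jr} bound this reduction from above, and the semisimple orbits of \cite{dm} bound it from below.

\section{Main results}\label{sec:main}

Let $t=[t^i_j]$ be the matrix of generators of $\funqg$, and let $\hr$ be the Hecke symmetry of the vector representation, as in \cite{dom}, \cite{ks}. For a matrix $X$ write $X_1=X\otimes I$ and $X_2=I\otimes X$, and similarly for more factors. Set
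\[\eta=q-q^{-1},\qquad T=\tfrac12(\hr+\hr^{-1})=\hr-\tfrac{\eta}{2}.\]
Since $\hr^2=1+\eta\hr$, the matrix $T^2$ is scalar. The algebra $\lqm$ is generated by the entries of a matrix $L$ with $\hr L_2\hr L_2=L_2\hr L_2\hr$. With the coaction $L\mapsto t^{-1}Lt$ it is a quantum deformation of $M$, see \cite{dom}.

For a comodule algebra $A$, let $\cale_d(A)$ be the algebra of those $n^d\times n^d$ matrices $Y$ over $A$ which the coaction sends to $(t_1\cdots t_d)^{-1}Y(t_1\cdots t_d)$. A {\it frame} of a quantum deformation $A$ of $\orb$ is a matrix $X\in\cale_1(A)$ such that mapping its entries to the coordinate functions defines an isomorphism $A/hA\to\calf(\orb)$. We shall see that frames exist and that the entries of a frame generate $A$. The basic relation is
\begin{equation}\label{eq:rel}
TX_2TX_2-X_2TX_2T=\eta\sum_{a,b}\gamma_{a,b}\,X_2^aTX_2^b,
\end{equation}
where $\gamma=\sum\gamma_{a,b}x_1^ax_2^b$ is antisymmetric. Put
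\[\rho=\tfrac12(x_1^2-x_2^2).\]
For $\gamma=\rho$ the relation (\ref{eq:rel}) is the reflection equation. For $\gamma=-\rho$ it is the reflection equation with $\hr^{-1}$ in place of $\hr$.

Next we describe the parameters. Let $d_1,\ldots,d_n$ be the invariant factors of $\xi$, with $d_{j+1}\mid d_j$ and $d_{n+1}=1$. Put $f_\xi=(d_1/d_2,\ldots,d_n/d_{n+1})$, $r_j=\deg(d_j/d_{j+1})$ and $r=\deg d_1$. Let $\ma\cong\mc^r$ be the space of tuples $f=(f_1,\ldots,f_n)$ of monic polynomials with $\deg f_j=r_j$. For a commutative $\mc$--algebra $k$ and $f\in\ma(k)$ we set
\[p=f_1\cdots f_n,\qquad E=k[x]/(p).\]
Elements of $E^{\otimes d}$ are written as polynomials in $x_1,\ldots,x_d$, and $\Lambda^dE$ consists of the antisymmetric ones. For $g\in E\otimes E$ we abbreviate $g(x_i,x_j)$ to $g_{ij}$. Any $\gamma\in\Lambda^2E$ equals $(x_1-x_2)\tau$ with $\tau$ symmetric, and we put
\begin{equation}\label{eq:J}
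J(\gamma)=\cyc(x_1-x_2)\tau_{23}\tau_{31}+\tfrac14(x_1-x_2)(x_2-x_3)(x_3-x_1)\in\Lambda^3E.
\end{equation}
The sum is over the cyclic permutations of $1,2,3$, and the result does not depend on the choice of $\tau$ (see Section~\ref{sec:parameters}). Let $\cals$ be the affine $\mc$--scheme of pairs $s=(f,\gamma)$ with $J(\gamma)=0$. For $k=\mk$ or $\hk$, let $\cals_\xi(k)$ consist of the $k$--points with $f\equiv f_\xi$ modulo $h$.

Call $u\in E$ a {\it generator} if $E=k[u]$, and put $\partial u=(u(x_1)-u(x_2))/(x_1-x_2)$. A generator transforms $s$ into a point $s^u=(f^u,\gamma^u)$ of $\cals$. Here $f^u_j$ is the characteristic polynomial of $u$ on $k[x]/(f_j)$, and $\gamma^u$ is defined by
\[\gamma^u(u(x_1),u(x_2))=(\partial u)^2\gamma .\]
We write $p^u=f_1^u\cdots f_n^u$.

\begin{proposition}\label{prop:S}
The scheme $\cals$ is a smooth irreducible variety of dimension $2r-1$. At its generic point, over $\kappa=\mc(\cals)$, there is an invertible generator $z$ with $\gamma^z=\rho$, unique up to a scalar factor.
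\end{proposition}

Take this $z$. Let $\mu_1,\ldots,\mu_r$ be the roots of $p^z$, and put $n_i=j$ if $\mu_i$ is a root of $f_j^z$. Define $\vartheta_m\in\kappa[q^{-1}]$ by
\[1+(1-q^{-2})\sum_{m\geq1}\vartheta_my^m=\prod_{i=1}^r\frac{1-q^{-2n_i}\mu_iy}{1-\mu_iy}.\]
Put $D=\kappa[q]_{(q-1)}$ and $\qtr(Y)=\sum_iq^{n+1-2i}Y^i_i$. Let $Q$ be the quotient of $D\otimes_{\mk}\lqm$ by the relations of Donin and Mudrov,
\begin{equation}\label{eq:dm}
p^z(L)=0,\qquad q^{1-n}\qtr(L^m)=\vartheta_m\quad(m=1,\ldots,r-1).
\end{equation}
Write $x=v(z)$ with $v$ a polynomial over $\kappa$, and put $X=v(L)$. We define $\cala$ as the $\mk\otimes\calf(\cals)$--subalgebra of $Q$ generated by the entries of $X$. For a commutative $\mk$--algebra $k$ and $s\in\cals(k)$, let $\cala_s$ be the $k$--algebra obtained from $\cala$ by the base change $s$.

\begin{theorem}\label{thm:family}
Let $\xi\in M$ be arbitrary, and let $k$ be $\mk$ or $\hk$.
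\begin{itemize}
\item[(i)] For $s=(f,\gamma)\in\cals_\xi(k)$ the algebra $\cala_s$ is a quantum deformation of $\orb$. The matrix $X$ is a frame satisfying $p(X)=0$ and (\ref{eq:rel}).
\item[(ii)] Every framed quantum deformation of $\orb$ satisfying a relation of the form (\ref{eq:rel}) is isomorphic to $(\cala_s,X)$ for a unique $s\in\cals_\xi(k)$.
\item[(iii)] For $s,s'\in\cals(k)$, the comodule algebra isomorphisms $\cala_{s'}\to\cala_s$ are the maps $X\mapsto u(X)$, where $u$ is a generator with $s^u=s'$.
\end{itemize}
\end{theorem}

One more operation is needed to reach every deformation. Let $\der_s$ be the module of those $w\in E$ for which $s^{x+\epsilon w}=s$ over $k[\epsilon]/(\epsilon^2)$. Explicitly, the conditions are that $f_j$ divides $wf_j'$ for all $j$, and that
\begin{equation}\label{eq:nabla}
\nabla_w\gamma:=w(x_1)\frac{\partial\gamma}{\partial x_1}+w(x_2)\frac{\partial\gamma}{\partial x_2}-2(\partial w)\gamma
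\end{equation}
vanishes in $E\otimes E$. We shall see that each $w\in\der_s$ defines a derivation $D_w$ of $\cala_s$ with $D_w(X)=w(X)$. These derivations commute with each other and with the coaction. For $k=\hk$ and an antisymmetric tensor $F=\sum v\otimes w\in\Lambda^2\der_s$, let $\cala_s^F$ be the comodule $\cala_s$ with the product
\[a*b={\mathrm{mult}}\circ\exp\Bigl(\frac{\eta}{2}\sum D_v\otimes D_w\Bigr)(a\otimes b).\]
This is the usual twist by commuting derivations, cf.\ \cite{ger}. The series converges because the isotypic components of $\cala_s$ have finite rank. Our main result is the following.

\begin{theorem}\label{thm:all}
Let $\xi$ be any $n\times n$ complex matrix. Every framed quantum deformation of $\orb$ over $\hk$ is isomorphic to $(\cala_s^F,X)$ for a unique pair $s\in\cals_\xi(\hk)$, $F\in\Lambda^2\der_s$, and every such pair occurs. The comodule algebra isomorphisms $\cala_{s'}^{F'}\to\cala_s^F$ are those isomorphisms $\cala_{s'}\to\cala_s$ which carry $F'$ to $F$.
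\end{theorem}

Call an eigenvalue {\it non-semisimple} if it has a Jordan block of size at least two.

\begin{theorem}\label{thm:rational}
Let $k$ be $\mk$ or $\hk$. The algebras $\cala_s$, $s\in\cals_\xi(k)$, exhaust the quantum deformations of $\orb$ over $k$ if and only if $\xi$ has at most one non-semisimple eigenvalue.
\end{theorem}

For the remaining $\xi$ our classification is over $\hk$ only: we do not determine which of the twists are defined over $\mk$.

When $\xi$ is nilpotent, the changes of generator can be used to bring $\gamma$ to a normal form. Note that $\orb$ and $O_{I+\xi}^{\mathrm{cl}}$ are isomorphic $G$--varieties.

\begin{theorem}\label{thm:nilpotent}
Let $\xi\neq0$ be nilpotent. Up to isomorphism, the quantum deformations of $\orb$ over $\mk$ are the following, where $f\in\ma(\mk)$ and the congruences are modulo $h$:
\begin{itemize}
\item[(a)] $\cala_{(f,\rho)}$ with $f_j\equiv x^{r_j}$ for all $j$;
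\item[(b)] $\cala_{(f,-\rho)}$ with $f_j\equiv x^{r_j}$ for all $j$, this series being omitted if $\xi^2=0$;
\item[(c)] $\cala_{(f,\rho)}$ with $f_j\equiv(x-1)^{r_j}$ for all $j$.
\end{itemize}
Two of them, with parameters $f$ and $\tilde f$, are isomorphic if and only if they lie in the same series and $\tilde f=f^{cx}$ for a unit $c\in\mk$. Those in (b) are not quotient comodule algebras of $\lqm$.
\end{theorem}

\section{The parameters}\label{sec:parameters}

For $a,b\in E$ and $\gamma\in\Lambda^2E$ write $a\wedge b=a(x_1)b(x_2)-b(x_1)a(x_2)$ and $a\wedge\gamma=\cyc a(x_3)\gamma_{12}$. If $a$ belongs to a basis of $E$, then $a\wedge b=0$ means $b\in ka$, and $a\wedge\gamma=0$ means $\gamma\in a\wedge E$. We equip $E^{\otimes d}$ with the bilinear form that assigns to $a,b$ the coefficient of $(x_1\cdots x_d)^{r-1}$ in $ab$. The form is non-degenerate, multiplication operators are self-adjoint, and permutations of the variables are orthogonal.

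\begin{lemma}\label{lemma:inj}
Multiplication by $\delta=\prod_{i<j}(x_i-x_j)$ is injective on $\Lambda^dE$.
\end{lemma}

\begin{proof}
Every antisymmetric polynomial is divisible by $\delta$. So an element of $\Lambda^dE$ killed by $\delta$ is orthogonal to $\Lambda^dE$. It is also orthogonal to the other isotypic components for the symmetric group, hence it is zero.
\end{proof}

Two choices of $\tau$ differ by an element killed by $x_1-x_2$, so the lemma shows that they give the same $J(\gamma)$. Put $B=\tau+\frac12(x_1-x_2)$. Then
\begin{equation}\label{eq:B}
B_{12}-B_{21}=x_1-x_2,\qquad J(\gamma)=B_{12}B_{23}B_{31}-B_{21}B_{32}B_{13}.
\end{equation}
Passing to a generator $u$ multiplies $B$ by the symmetric element $\partial u$. Thus $s^u$ is indeed a point of $\cals$.

By a {\it complete ring} we mean a complete Noetherian local $\mc$--algebra with residue field $\mc$; its maximal ideal is denoted by $\mm$. Over a complete ring $k$ we have $E=E_1\times\cdots\times E_\ell$, with $E_i$ local and free of rank $m_i$. If $f\equiv f_\xi$ modulo $\mm$, the factors correspond to the eigenvalues of $\xi$, and $m_i$ is the size of the largest Jordan block for the $i$th eigenvalue. We shall use the modules
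\begin{align*}
N^+&=\{a\in E\mid B_{12}\,a(x_2)=B_{21}\,a(x_1)\},\\
N^-&=\{a\in E\mid B_{12}\,a(x_1)=B_{21}\,a(x_2)\},
\end{align*}
and we write $N_i^\pm$ for those attached to $E_i$. They depend neither on the choice of $\tau$ nor on the generator.

\begin{lemma}\label{lemma:local}
Let $k$ be complete, $\ell=1$, $r\geq2$ and $J(\gamma)=0$. Then $\gamma^z=\pm\rho$ for some generator $z$ and some sign. For any such $z$ we have $N^\pm=kz$ and $N^\mp=kz^*$, where $z^*$ is the value at $z$ of the polynomial $(p^z(x)-p^z(0))/x$.
\end{lemma}

\begin{proof}
Let $J_0(\gamma)$ be the cyclic sum in (\ref{eq:J}). For $\gamma_0=a(x_1-x_2)+b(x_1^2-x_2^2)$ and $l=a+2bx$, direct expansion gives
\begin{equation}\label{eq:expand}
\begin{gathered}
J(\gamma_0)=(\tfrac14-b^2)(x_1-x_2)(x_2-x_3)(x_3-x_1),\\
J(\gamma_0+\gamma')=J(\gamma_0)-l\wedge\gamma'+J_0(\gamma'),\qquad \nabla_w\gamma_0=l\wedge w.
\end{gathered}
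\end{equation}
To first order in $w$, the passage to the generator $x+w$ changes the polynomial $\gamma$ by $-\nabla_w\gamma$.

Suppose first that $k=\mc$. After a translation, $E=\mc[x]/(x^r)$ is graded. Write $\gamma=\gamma_0+\gamma'$, where $\gamma'$ has only terms of degree at least $3$. We may assume $b=\pm\frac12$. Indeed, if $r=2$, then $b$ can be chosen freely. If $r\geq3$ and $a=0$, the degree three part of $J(\gamma)=0$ gives $b^2=\frac14$. If $r\geq 3$ and $a\neq0$, passing to $x+cx^2$ replaces $b$ by $b+ac$.

Let $\gamma_d$ be the lowest component of $\gamma'$, of degree $d\geq3$, and let $l_0$ be the lowest term of $l$. The terms of $J_0(\gamma')$ have degree at least $2d-1>d+1$, so $l_0\wedge\gamma_d=0$. Hence $\gamma_d=l_0\wedge w$ with $w$ homogeneous of degree at least two. Passing to $x+w$ removes $\gamma_d$ and does not change the lower terms. After finitely many steps $\gamma=\gamma_0$, and we take $z=x\pm a$.

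For general $k$ we may now assume that $\gamma'=\gamma\mp\rho$ vanishes modulo $\mm^j$ for some $j\geq1$. By (\ref{eq:expand}) we have $x\wedge\gamma'\equiv0$ modulo $\mm^{j+1}$, so $\gamma'\equiv\pm x\wedge w$ with $w\in\mm^jE$. Passing to $x+w$ replaces $j$ by $j+1$, and the process converges.

Finally, in the generator $z$ we may take $B=z(x_1)$ for the upper sign and $B=-z(x_2)$ for the lower sign. So $N^\pm$ is defined by $z\wedge a=0$, and $N^\mp$ is defined by $za\in k$. The solutions are $kz$ and $kz^*$.
\end{proof}

Thus $N_i^+=ka_i$ and $N_i^-=kc_i$ are direct summands of $E_i$ of rank one, and $a_ic_i\in k$. This holds also when $m_i=1$, with $a_i=c_i=1$.

\begin{lemma}\label{lemma:glue}
Let $k$ be complete. If $J(\gamma)=0$, the factors $E_i$ can be numbered so that $B_{21}$ is invertible on $E_i\otimes E_j$ for all $i<j$. For a fixed numbering, the solutions with this property are obtained as follows. Choose a solution on each $E_i$, and choose $y_1,\ldots,y_{\ell-1}\in k$. Put
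\[w_{ij}=y_i(a_{i+1}c_{i+1})y_{i+1}\cdots(a_{j-1}c_{j-1})y_{j-1}\;a_i\otimes c_j\qquad(i<j).\]
The only restriction is that all $w_{ij}-1$ be invertible, and $\gamma$ is determined on $E_i\otimes E_j$ by $B_{12}/B_{21}=w_{ij}$.
\end{lemma}

\begin{proof}
For $i\neq j$ the element $B_{12}-B_{21}$ is invertible in the local ring $E_i\otimes E_j$, so one of $B_{12}$, $B_{21}$ is invertible. Write $i\to j$ if $B_{21}$ is, and then put $w=B_{12}/B_{21}$. Giving $\gamma$ on $E_i\otimes E_j$ amounts to giving $w$ with $w-1$ invertible, since $B_{21}=(x_1-x_2)/(w-1)$.

If $i\to j\to m$ are distinct, the equation $J=0$ on $E_i\otimes E_j\otimes E_m$ reads
\[B_{13}=w(x_1,x_2)w(x_2,x_3)B_{31}.\]
This forces $B_{31}$ to be invertible. So $\to$ is transitive, and the numbering exists.

By antisymmetry it is enough to impose $J=0$ on the components with $i\leq j\leq m$. On $E_i^{\otimes3}$ it is the equation for $E_i$. For $i<j$, the equations on $E_i\otimes E_i\otimes E_j$ and $E_i\otimes E_j\otimes E_j$ say that $w\in N_i^+\otimes E_j$ and $w\in E_i\otimes N_j^-$. Together they mean that $w=y_{ij}a_i\otimes c_j$ with $y_{ij}\in k$. For $i<j<m$ the displayed equation becomes $y_{im}=y_{ij}(a_jc_j)y_{jm}$. Put $y_i=y_{i,i+1}$.
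\end{proof}

\begin{proofof}{Proposition~\ref{prop:S}}
Take a surjection of Artinian complete rings, a point of $\cals$ over the target, and a lift of $f$. The generators of Lemma~\ref{lemma:local} and the elements $y_i$ can be lifted, so $\gamma$ can be lifted. Therefore $\cals\to\ma$ is smooth. In particular, the points where $p$ has distinct roots are dense.

By Lemma~\ref{lemma:glue} the fibre through such a point has dimension $r-1$, and the points with all $w_{ij}\neq0$ are dense in it. At these points $w_{ij}=\mu_i/\mu_j$ for distinct non-zero numbers $\mu_1,\ldots,\mu_r$, unique up to a common factor. Equivalently, $\gamma^z=\rho$ for the generator $z$ with values $\mu_i$. So $\cals$ contains a dense image of an open subset of $\mc^{2r}$, and it is irreducible. The element $z$ spans $N^+$, which is defined by linear equations. Hence at the generic point $z$ can be chosen over $\kappa$.
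\end{proofof}

Let $k$ be complete and $s\in\cals(k)$. For each $i$ with $m_i\geq2$ fix a polynomial $z_i$ representing a generator of $E_i$ as in Lemma~\ref{lemma:local}, and put $\theta_i=z_i/z_i'\in E_i\subset E$. The $\theta_i$ are part of a basis of $E$.

\begin{lemma}\label{lemma:der}
We have $\der_s\subset\bigoplus_{m_i\geq2}k\theta_i$.
\end{lemma}

\begin{proof}
For $w\in\der_s$ the polynomial $p$ divides $wp'$, so $w\,d/dx$ is a derivation of $E$. It vanishes on the factors of rank one. The automorphism $1+\epsilon w\,d/dx$ preserves $s$, and this can be expressed in any generator. In the generator $z_i$, the last formula of (\ref{eq:expand}) gives $z_i\wedge wz_i'=0$ on $E_i\otimes E_i$.
\end{proof}

\section{The classical limit}\label{sec:classical}

In this section $k$ is a Noetherian local $\mc$--algebra with residue field $\mc$. For $f\in\ma(k)$ let $\xi_f$ be the direct sum of the companion matrices of the polynomials $f_jf_{j+1}\cdots f_n$, $j=1,\ldots,n$. Its first block is multiplication by $x$ on $E$. We need the following consequence of the main theorem of \cite{jr}. That paper treats traceless matrices, and the general case follows by adding scalars.

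\begin{theorem}[Jansou--Ressayre]\label{thm:jr}
There is a flat family of closed $G$--stable subschemes of $M$ over $\ma$, with finite multiplicities, whose fibre at a closed point $f$ is the reduced orbit closure of $\xi_f$. It identifies $\ma$ with an open subscheme of the invariant Hilbert scheme of $M$.
\end{theorem}

For $f\in\ma(k)$ let $\calf_f$ be the corresponding quotient of $k\otimes\calf(M)$, and let $X$ be the matrix of coordinate functions. Thus every $G$--equivariant quotient of $k\otimes\calf(M)$ with finite free multiplicity modules and closed fibre $\calf(\orb)$ equals $\calf_f$ for a unique $f$ lifting $f_\xi$.

We have $p(X)=0$ in $\calf_f$, the matrix $\xi_f$ is a $k$--point of $\calf_f$, and $X\mapsto u(X)$ is an isomorphism $\calf_{f^u}\to\calf_f$ for every generator $u$. These facts hold for the universal $f$ and $u$, since they hold in all closed fibres and the total spaces are reduced. The orbit map $\calf_f\to k\otimes\calf(G)$ of $\xi_f$ is injective, because on the multiplicity modules it is a map of finite free modules which is injective modulo $\mm$.

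Let $\sigma$ be the flip of $\mc^n\otimes\mc^n$. The invariants of $\calf_f$ are scalars. So by the first fundamental theorem \cite{procesi} we have $\cale_1(\calf_f)=k[X]\cong E$, and $\cale_2(\calf_f)$ is spanned by the elements $X_1^aX_2^b$ and $X_1^aX_2^b\sigma$. Evaluating at $\xi_f$ and restricting to the first block turns a relation among such expressions into a relation among operators on a tensor power of $E$.

\begin{lemma}\label{lemma:anti}
An element of $\cale_2(\calf_f)$ anticommuting with $\sigma$ can be written uniquely as $F(X_1,X_2)-\gamma(X_1,X_2)\sigma$ with $F,\gamma\in\Lambda^2E$.
\end{lemma}

\begin{proof}
Existence follows by antisymmetrizing the spanning set. Suppose that $F-\gamma\sigma=0$ on $E\otimes E$. Applying this to $1$ and to $x_1-x_2$ gives $F=\gamma$ and $(F+\gamma)(x_1-x_2)=0$. Now use Lemma~\ref{lemma:inj}.
\end{proof}

We have $T\equiv\sigma(1+\eta{\mathbf r})$ modulo $h^2$, where ${\mathbf r}\in\Lambda^2{\mathfrak{sl}}_n$ is the standard classical r-matrix. The Poisson brackets that will occur have the form
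\begin{equation}\label{eq:bracket}
\{X_1,X_2\}=[X_2,[X_1,{\mathbf r}]]-\gamma(X_1,X_2)\sigma+F(X_1,X_2).
\end{equation}
By a {\it contraction} of $F$ we mean an element $(\lambda\otimes{\mathrm{id}})F$, where $\lambda$ is a linear form on $E$.

\begin{proposition}\label{prop:jacobi}
Let $\gamma,F\in\Lambda^2E$, and suppose that $\calf_f$ has a $k$--bilinear Poisson bracket satisfying (\ref{eq:bracket}). Then $J(\gamma)=0$. If $k$ is complete, then every contraction of $F$ lies in $\der_{(f,\gamma)}$.
\end{proposition}

\begin{proof}
Lift $\gamma$ and $F=\sum v\otimes w$ to antisymmetric polynomials. Then (\ref{eq:bracket}) defines a bivector field $\pi_0-\pi_\gamma+\pi_F$ on $M$ over $k$. Here $\pi_0$ is the image of ${\mathbf r}$ under the action, $\pi_\gamma$ and $\pi_F$ are $G$--invariant, and $\pi_F=\sum D_v\otimes D_w$, where $D_w$ is the vector field $X\mapsto w(X)$.

{\it Step 1: the Jacobi identity.} We compute $\cyc\{X_1,\{X_2,X_3\}\}$. For $\pi_\gamma$ the Leibniz rule gives $\{X_1,a(X_2)\}=\tau_{12}(a(X_1)-a(X_2))\sigma_{12}$. With $c=\sigma_{12}\sigma_{23}$ we get
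\[\{X_1,\gamma_{23}\sigma_{23}\}=\tau_{12}(\gamma_{13}-\gamma_{23})c+\tau_{13}(\gamma_{21}-\gamma_{23})c^{-1}.\]
The cyclic sum of this is $J_0(\gamma)(c+c^{-1})$. The Schouten bracket of $\pi_0$ with an invariant bivector field is zero. Moreover, $\pi_0-\pi_\rho$ is the Poisson bracket of $\lqm$, see (\ref{eq:limit}) below. So $\pi_0$ contributes $-J_0(\rho)(c+c^{-1})$, and $J_0(\gamma)-J_0(\rho)=J(\gamma)$.

The Lie derivative of $\pi_\gamma$ along $D_w$ is $\pi_{\nabla_w\gamma}$. Hence the mixed term of $\pi_\gamma$ and $\pi_F$ is $\cyc K_1\sigma_{23}$, where
\[K_1=\sum v(x_1)\,(\nabla_w\gamma)(x_2,x_3).\]
We denote its cyclic shifts by $K_2$ and $K_3$. Finally, $\pi_F$ contributes an antisymmetric polynomial $Z$. Thus on $E^{\otimes3}$ we have
\[\bigl(J(\gamma)(c+c^{-1})+Z\bigr)-\bigl(K_1\sigma_{23}+K_2\sigma_{31}+K_3\sigma_{12}\bigr)=0.\]
The first operator in parentheses is self-adjoint. The second is skew-adjoint, since $K_1$ is antisymmetric in $x_2,x_3$. So both vanish. Applying the first to $1$ and to $x_1-x_2$ gives $Z=-2J(\gamma)$ and $(Z-J(\gamma))(x_1-x_2)=0$. By Lemma~\ref{lemma:inj} we conclude that $J(\gamma)=0$.

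Now apply the second operator to $1$, $x_1$ and $x_1^2$, and use the cyclic symmetry. We obtain successively
\begin{equation}\label{eq:K}
\begin{gathered}
K_1+K_2+K_3=0,\\
W:=(x_2-x_3)K_1=(x_3-x_1)K_2=(x_1-x_2)K_3,\\
(x_i-x_j)W=0\quad\mbox{for all }i,j.
\end{gathered}
\end{equation}

{\it Step 2: tangency.} Let ${\mathcal I}$ be the ideal defining $\calf_f$. The Hamiltonian vector fields of $\pi_0$ and $\pi_\gamma$ are combinations of vector fields of the action; for $\pi_\gamma$ this follows from $\gamma\sigma=[\tau\sigma,X_2]$. So they preserve ${\mathcal I}$, and therefore those of $\pi_F$ do too.

Write $F=\sum_{a<r}x^a\otimes w_a$. For $g\in{\mathcal I}$ we get $\sum_a\xi_f^a\,(D_{w_a}g)(\xi_f)=0$, so the $G$--stable module $D_{w_a}{\mathcal I}$ vanishes at $\xi_f$. Since the orbit map is injective, $D_{w_a}{\mathcal I}\subset{\mathcal I}$. Hence, for each contraction $w$ of $F$, the substitution $X\mapsto X+\epsilon w(X)$ is an automorphism of $\calf_f[\epsilon]$. By Theorem~\ref{thm:jr} we have $f^{x+\epsilon w}=f$. In other words, $f_j$ divides $wf'_j$ for all $j$. In particular $wp'=0$ in $E$, and $\nabla_w\gamma\in E\otimes E$ does not depend on the lifts.

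{\it Step 3: if $k$ is complete, then $F$ vanishes on each $E_i\otimes E_i$.} This is clear for $m_i=1$. If $m_i=2$, then $F=a\,(1\wedge x)$ there, with $a\in k$. Step 2 gives $ap'=0$ in $E_i$, and so $a=0$.

Let $m_i\geq3$. Replacing $X$ by $u(X)$ preserves the form (\ref{eq:bracket}), with $\gamma$ replaced by $\gamma^u$ and $F$ multiplied by $u'(x_1)u'(x_2)$. So by Lemma~\ref{lemma:local} we may assume that on $E_i$ the generator $z=z_i$ differs from $x$ by a constant. Then $\nabla_w\gamma=\pm z\wedge w$ on $E_i\otimes E_i$, and on $E_i^{\otimes3}$ we have
\[K_1=\pm\bigl(z(x_2)F_{13}-z(x_3)F_{12}\bigr).\]
The first equation of (\ref{eq:K}) says that $z\wedge F=0$, whence $K_1=\pm z(x_1)F_{23}$. The last equation now gives
\[\bigl(z(x_1)-z(x_2)\bigr)z(x_1)(x_2-x_3)F_{23}=0.\]
As $z$ and $z^2$ belong to a basis of $E_i$, we get $(x_2-x_3)F_{23}=0$. So $F$ vanishes on $E_i\otimes E_i$ by Lemma~\ref{lemma:inj}.

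By Step 3, the element $W$ is zero on each $E_i^{\otimes3}$. On every other component of $E^{\otimes3}$ some $x_i-x_j$ is invertible, so $W$ is zero there by (\ref{eq:K}). Lemma~\ref{lemma:inj} gives $K_1=0$. This means that $\nabla_w\gamma=0$ for every contraction $w$ of $F$, and together with Step 2 it proves the claim.
\end{proof}

\section{Proofs}\label{sec:proofs}

The non-zero quantum integers are units in $\mk$, so the Hecke algebras of type A over $\mk$ are products of matrix algebras. Consequently the Peter--Weyl decomposition $\funqg=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$ (see Chapter 11 of \cite{ks}) holds over $\mk$, with $V_\lambda$ free and with the classical tensor product multiplicities. Every comodule $A$ is thus a sum $\bigoplus_\lambda A_\lambda\otimes V_\lambda$. The functors $A\mapsto A_\lambda$ and $A\mapsto\cale_d(A)$ are exact and commute with base change.

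Let $\calt$ be the free $\mk$--algebra on the entries of a matrix $X$, with the coaction $X\mapsto t^{-1}Xt$. In this section a {\it local ring} is a commutative local $\mk$--algebra $k$ with $h\in\mm$ and $k/\mm=\mc$. It is {\it flat} if $h$ is not a zero divisor. A {\it family} over $k$ is a quotient comodule algebra $A$ of $k\otimes\calt$ such that all $A_\lambda$ are free of finite rank and $A/\mm A$ is the quotient $\calf(\orb)$ of $\calt$. By Nakayama's Lemma, $\cale_1(A)$ has the basis $1,X,\ldots,X^{r-1}$.

If $A$ is a quantum deformation of $\orb$ over $\mk$ or $\hk$, then each $A_\lambda$ is free, of rank equal to the classical multiplicity. A frame exists by exactness, and its entries generate $A$ by Nakayama's Lemma. So framed quantum deformations are the same as families.

\begin{lemma}\label{lemma:universal}
There is a universal family, and its base is a Noetherian local ring $U_\xi$.
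\end{lemma}

\begin{proof}
Choose elements $e_{\lambda i}\in\calt_\lambda$ mapping to a basis of $\calf(\orb)_\lambda$. For any commutative $\mk$--algebra $k$, consider the quotient comodule algebras of $k\otimes\calt$ in which the $e_{\lambda i}$ are bases. Such a quotient is given by the coordinates of the images of the elements of $\calt_\lambda$, subject to the polynomial conditions that the kernel be an ideal. So this functor is represented by a $\mk$--algebra $U$. Let $U_\xi$ be its localization at the point $\calf(\orb)$. It carries a universal family $A$.

To see that $U_\xi$ is Noetherian, let $|\lambda|$ be the sum of the values of $\lambda$ on the positive coroots. Let $A_d$ be the sum of the isotypic components with $|\lambda|=d$. The modules $A_{\leq d}$ have finite rank and form an algebra filtration. By \cite{popov}, the associated graded algebra $\Gamma$ of $\calf(\orb)$ for this filtration is finitely generated. Being commutative, it is finitely presented. So for large $N$ it is presented, as an associative algebra, by the generators $\Gamma_1,\ldots,\Gamma_N$ and the multiplication tables of $\Gamma_a\times\Gamma_b$ for $a+b\leq N$. Take $N$ so large that also the entries of $X$ lie in $A_{\leq N}$.

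The $e_{\lambda i}$ and bases of the $V_\lambda$ give a basis of $A$. Consider the coordinates of the entries of $X$, and the structure constants of the products $A_a\times A_b\to A_{\leq a+b}$ for $a+b\leq N$. Let $k\subset U_\xi$ be the localization of the $\mk$--subalgebra generated by these finitely many elements. The same tables define a filtered comodule algebra $A'$ over $k$, and $({\mathrm{gr}}\,A')\otimes_k\mc$ is a quotient of $\Gamma$.

By Nakayama's Lemma, the $d$th term of the filtration of $A'$ is generated by ${\mathrm{rank}}(A_{\leq d})$ elements. Their images generate $A_{\leq d}$, so they form a basis. Therefore $A'$ is a family over $k$ and $A=U_\xi\otimes_kA'$. The classifying map $U_\xi\to k$ followed by the inclusion is the identity, so $U_\xi=k$.
\end{proof}

Let $A$ be a family over a flat Noetherian local ring $k$, and suppose that $A/hA$ is commutative. Then $A/hA=\calf_f$ for a unique $f\in\ma(k/hk)$, and it has the Poisson bracket $\{a,b\}=\eta^{-1}(ab-ba)$. Since $TX_2T\equiv X_1+\eta[X_1,{\mathbf r}]$ modulo $h^2$, we have
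\begin{equation}\label{eq:limit}
C:=\eta^{-1}[TX_2T,X_2]\equiv\{X_1,X_2\}-[X_2,[X_1,{\mathbf r}]]\pmod h.
\end{equation}
The matrix $C$ lies in $\cale_2(A)$. It anticommutes with $T$, because $\eta C=[T,X_2TX_2]$ and $T^2$ is scalar. By Lemma~\ref{lemma:anti} the bracket has the form (\ref{eq:bracket}) for unique $\gamma$ and $F$. We call $(f,\gamma,F)$ the {\it limit} of $A$; Proposition~\ref{prop:jacobi} applies to it.

If $A$ satisfies (\ref{eq:rel}), then $A/hA$ is automatically commutative, and the limit is $(f,\gamma\bmod h,0)$. In this case we always reduce $\gamma$ to degree less than $r$ in each variable. It is then determined by $A$, since by Lemma~\ref{lemma:anti} the matrices $X_2^aTX_2^b-X_2^bTX_2^a$ with $a<b<r$ are linearly independent modulo $\mm$.

\begin{lemma}\label{lemma:generic}
The modules $Q_\lambda$ are free of finite rank over $D$, and $Q/hQ$, with the matrix $X$, is the fibre of the family of Theorem~\ref{thm:jr} at the generic $f\in\ma(\kappa)$. The matrix $X$ satisfies $p(X)=0$ and (\ref{eq:rel}) for the generic point $(f,\gamma)$ of $\cals$.
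\end{lemma}

\begin{proof}
The theorem of Donin and Mudrov \cite{dm} states the following: for distinct complex numbers $\mu_i$, the relations (\ref{eq:dm}) define a flat deformation over $\mc[[h]]$ of the orbit of semisimple matrices with eigenvalues $\mu_i$ of multiplicities $n_i$. It applies to $Q$ after an embedding of the abstract field $\kappa$ into $\mc$.

For the first sentence it remains to see that $Q_\lambda$ is finitely generated. Filter $Q$ by the degree in $L$. The associated graded algebra reduces modulo $h$ to a quotient of the coordinate ring of the nilpotent cone, in which $V_\lambda$ occurs in finitely many degrees. Nakayama's Lemma, applied in each degree, gives the claim. Clearly $p(X)=0$.

Put $L'=\hr L_2\hr$. It commutes with $L_2$, and both $L_2+L'$ and $L_2L'$ commute with $T$. Write $v(x_1)=g+x_1\partial v$. The polynomials $g$ and $\partial v$ are symmetric, so their values at $(L_2,L')$ commute with $L_2$ and $T$. Hence
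\[[TX_2T,X_2]=\partial v(L_2,L')^2\,[TL_2T,L_2]=\tfrac{\eta}{2}\,\partial v(L_2,L')^2\,[L_2^2,T].\]
From $L_2^2=(L_2+L')L_2-L_2L'$ we get $[L_2^2,T]=(L_2+L')[L_2,T]$, that is, $L'[L_2,T]=[L_2,T]L_2$. So the right-hand side above is $\eta\sum b_{i,j}L_2^iTL_2^j$, where $\sum b_{i,j}x_1^ix_2^j=(\partial v)^2\rho$. Since $\rho^v=\gamma$, this is (\ref{eq:rel}).
\end{proof}

\begin{proposition}\label{prop:key}
Let $k$ be a local ring and $s=(f,\gamma)\in\cals(k)$, with $f\equiv f_\xi$ modulo $\mm$. Then $\cala_s$ is a family satisfying $p(X)=0$ and (\ref{eq:rel}). If $k$ is flat and Noetherian, then every family over $k$ satisfying a relation (\ref{eq:rel}) equals $\cala_s$ for a unique $s$.
\end{proposition}

\begin{proof}
Fix a closed point $s_0=(f_\xi,\gamma_0)$ of $\cals$. Let $\calo\subset D$ be the localization of $\mk\otimes\calf(\cals)$ at $s=s_0$, $h=0$. Adjoin to $U_\xi$ the coefficients of an antisymmetric polynomial $\gamma$ of degree less than $r$ in each variable, and localize at $\gamma_0$. Impose (\ref{eq:rel}) on the universal family, and factor out the $h$--torsion. Call the resulting Noetherian ring $H$. On flat local rings it represents the families satisfying (\ref{eq:rel}) with $\gamma\equiv\gamma_0$ modulo $\mm$. We claim that $H=\calo$.

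By Lemma~\ref{lemma:generic}, the algebra $Q/hQ$ is obtained by extension of scalars from $\calf_f$ over $\calo/h\calo$. So the $e_{\lambda i}$ are bases in $Q$, and we get a homomorphism $U[\gamma]\to D$. Modulo $h$ it is the map to $\calo/h\calo\subset\kappa$ classifying $(\calf_f,\gamma)$. In particular, the elements inverted in the construction of $H$ go to units. We obtain
\[\varphi:H\to D,\qquad\bar\varphi:H/hH\to\calo/h\calo.\]
Conversely, by Proposition~\ref{prop:jacobi} the limit of the family over $H$ gives a point of $\cals(H/hH)$, hence a map $\calo/h\calo\to H/hH$. Its composites with $\bar\varphi$ preserve the classical family and $\gamma$, so they are the identity maps. Thus $\bar\varphi$ is an isomorphism.

It follows that $\ker\varphi=h\ker\varphi$, so $\varphi$ is injective; we regard $H$ as a subring of $D$. It also follows from Proposition~\ref{prop:S} that $H/hH$ is regular. Hence $H$ is regular, and in particular integrally closed.

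The ring $H$ contains the coefficients of $\gamma$. It contains those of $p$ too, as they express $X^r$ through lower powers of $X$. These coefficients generate a subfield $\kappa_1$ of $\kappa$ over which $\kappa$ is finite. The field of fractions of $H$ lies between $\kappa_1(q)$ and $\kappa(q)$, so by Galois theory it is $\kappa_2(q)$ for an intermediate field $\kappa_2$. Reducing modulo $h$ we see that $\kappa_2$ contains $\calo/h\calo$, so $\kappa_2=\kappa$. The coefficients of the factors $f_j$ of $p$ are therefore in the field of fractions of $H$. They are integral over $H$, so they lie in $H$.

We have shown that $\calo\subset H$. This inclusion is an isomorphism modulo $h$, hence modulo all powers of $h$, hence on completions. So it is faithfully flat. As the two rings have the same field of fractions, they are equal.

The family over $H=\calo$ is a free module, so it embeds into its extension of scalars $Q$. Its image is $\calo\cala$, a localization of $\cala$. The first statement follows by base change. For the second, Proposition~\ref{prop:jacobi} shows that $(f_\xi,\gamma\bmod\mm)$ is a point $s_0$ of $\cals$, and the universal property of $H$ applies.
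\end{proof}

\begin{lemma}\label{lemma:change}
Let $k$ be a local ring, $s\in\cals(k)$, and $u$ a generator. Then $X\mapsto u(X)$ defines an isomorphism $\cala_{s^u}\to\cala_s$.
\end{lemma}

\begin{proof}
The pairs $(s,u)$ form an open subset $\cals'$ of $\cals\times\mc^r$. It suffices to treat the universal case, where $k$ is a localization of the domain $\mk\otimes\calf(\cals')$. Both algebras are free over $k$, so we may compare the kernels of the two surjections from $k\otimes\calt$ over the field of fractions.

The maps $\cals'\to\cals$ given by $s$ and $s^u$ are surjective. So over this field both algebras are defined by relations (\ref{eq:dm}), and by Proposition~\ref{prop:S} the two elements $z$ involved are proportional. Since $\vartheta_m$ is homogeneous of degree $m$ in the $\mu_i$, rescaling $L$ gives the required isomorphism.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:family}}
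Parts (i) and (ii) are contained in Proposition~\ref{prop:key}. An isomorphism $\cala_{s'}\to\cala_s$ sends $X$ to a generator $u(X)$ of $\cale_1(\cala_s)\cong E$. By Lemma~\ref{lemma:change} the families $\cala_{s'}$ and $\cala_{s^u}$ coincide, so $s'=s^u$. The converse is Lemma~\ref{lemma:change} itself.
\end{proofof}

Applying Lemma~\ref{lemma:change} over $k[\epsilon]/(\epsilon^2)$ we obtain the derivations $D_w$, $w\in\der_s$, of $\cala_s$. The next lemma constructs the twists in families. Some care is needed, because over a general base a tensor with contractions in $\der_s$ need not come from $\Lambda^2\der_s$.

\begin{lemma}\label{lemma:twist}
Let $k$ be a complete ring and $s\in\cals(k)$, and let $F\in\Lambda^2E$ have all its contractions in $\der_s$. Then there is a family over $k[[h]]$ with limit $(s,F)$ and with the following property: for every local $\mc$--algebra homomorphism $\psi:k\to\hk$, its base change along the induced map $k[[h]]\to\hk$ is $\cala_{\psi(s)}^{\psi(F)}$.
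\end{lemma}

\begin{proof}
Consider $\cala_s$ over $k[[h]]$. It is generated by the entries of the idempotents of $E=\cale_1(\cala_s)$ and by the entries of the matrices $Z_i$ corresponding to $z_i\in E_i$, $m_i\geq2$. The words of a given multidegree $\alpha=(\alpha_i)$ in the $Z_i$ span a subcomodule. Since the base is local, each multiplicity module has a basis chosen from these subcomodules. This gives a decomposition of comodules $\cala_s=\bigoplus_\alpha A^\alpha$ with $1\in A^0$, where $A^\alpha$ consists of combinations of words of multidegree $\alpha$. It need not be an algebra grading.

Let $\Theta_i$ act on $A^\alpha$ as multiplication by $\alpha_i$. If $w=\sum b_i\theta_i\in\der_s$, then $D_w$ kills the idempotents and $D_wZ_i=b_iZ_i$. Hence
\begin{equation}\label{eq:D}
D_w=\sum b_i\Theta_i.
\end{equation}
The same argument applies over $\hk$, and shows that the $D_w$ commute.

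By Lemma~\ref{lemma:der} we have $F=\sum\phi_{ij}\theta_i\otimes\theta_j$, with $(\phi_{ij})$ antisymmetric and $\sum_j\phi_{ij}\theta_j\in\der_s$ for every $i$. Put $\phi(\alpha,\beta)=\sum\phi_{ij}\alpha_i\beta_j$, and define
\[a*b=e^{\eta\phi(\alpha,\beta)/2}\,ab\qquad(a\in A^\alpha,\ b\in A^\beta).\]
By (\ref{eq:D}) and the Leibniz rule, the component of $ab$ in $A^\nu$ is killed by $\phi(\alpha+\beta-\nu,\mu)$ for all $\mu$. Therefore, for $c\in A^\mu$, both $(a*b)*c$ and $a*(b*c)$ are equal to
\[e^{\eta(\phi(\alpha,\beta)+\phi(\alpha,\mu)+\phi(\beta,\mu))/2}\,abc.\]
So $*$ is an associative product compatible with the coaction, and it agrees with the old product modulo $h$. By Nakayama's Lemma the entries of $X$ still generate, and we have a family.

The bracket $\{X_1,X_2\}$ is changed by $\sum\phi_{ij}\Theta_i(X_1)\Theta_j(X_2)$. Applying (\ref{eq:D}) to the sum over $j$ and then to the sum over $i$, we see that this equals $F(X_1,X_2)$. So the limit is $(s,F)$.

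Finally, $\der_{\psi(s)}$ is defined by linear equations over $\hk$, so it is a direct summand. Hence $\psi(F)\in\Lambda^2\der_{\psi(s)}$, and by (\ref{eq:D}) the product $*$ specializes to that of $\cala_{\psi(s)}^{\psi(F)}$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:all}}
Take a framed quantum deformation over $\hk$, and let $C_0$ be the reduction modulo $h$ of its matrix $C$ from (\ref{eq:limit}). Adjoin to $U_\xi$ the coordinates of an element $C$ of the free module $\cale_2$ of the universal family, and localize at $C_0$. Impose $[TX_2T,X_2]=\eta C$, factor out the $h$--torsion, and complete. We get a flat complete local ring $\widehat H$. On flat complete local rings it represents the families which are commutative modulo $h$ and have $C\equiv C_0$ modulo $\mm$.

Put $k=\widehat H/h\widehat H$, and let $(s,F)$ be the limit of the family over $\widehat H$. By Proposition~\ref{prop:jacobi} we can apply Lemma~\ref{lemma:twist}. The resulting family is classified by a homomorphism $\widehat H\to k[[h]]$. The two families have the same limit, so this homomorphism is the identity modulo $h$. Both rings are $h$--adically complete and without $h$--torsion, hence
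\[\widehat H\cong k[[h]].\]
Consequently $\psi\mapsto\cala_{\psi(s)}^{\psi(F)}$ is a bijection from the local $\mc$--algebra homomorphisms $k\to\hk$ onto the framed quantum deformations with the given $C_0$. In particular, every framed quantum deformation has the stated form.

Now take any pair $s_1\in\cals_\xi(\hk)$, $F_1\in\Lambda^2\der_{s_1}$. Renaming $h$ as $y$, regard it as a pair over $\mc[[y]]$. Lemma~\ref{lemma:twist} gives a family over $\mc[[y,h]]$ with this limit, which specializes to $\cala_{s_1}^{F_1}$ at $y=h$. So the latter is a framed quantum deformation. Let $\widehat H$ be the ring attached to its $C_0$. Reducing the classifying map $\widehat H\to\mc[[y,h]]$ modulo $h$, we get $\psi:k\to\mc[[y]]\cong\hk$ with $(\psi(s),\psi(F))=(s_1,F_1)$. Thus every pair comes from some $\psi$. Since the framed deformation determines $\psi$, it determines the pair.

An isomorphism $\cala_{s'}^{F'}\to\cala_s^F$ sends $X$ to a matrix $u(X)$, computed in $\cala_s$. The element $u$ is a generator, because it is one modulo $h$. The isomorphism $\cala_{s^u}\to\cala_s$ of Lemma~\ref{lemma:change} identifies $\der_{s^u}$ with $\der_s$, so it carries some $F''$ to $F$. It is then also an isomorphism $\cala_{s^u}^{F''}\to\cala_s^F$ sending $X$ to $u(X)$. By the uniqueness just proved, $(s',F')=(s^u,F'')$ and the two isomorphisms coincide. The converse is clear.
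\end{proofof}

\begin{proofof}{Theorem~\ref{thm:rational}}
Suppose that $\xi$ has at most one non-semisimple eigenvalue. By Lemma~\ref{lemma:der} we have $\Lambda^2\der_s=0$ for all $s\in\cals_\xi(\hk)$, which settles the case $k=\hk$. For a framed deformation over $\mk$, the relation (\ref{eq:rel}) is a system of linear equations over $\mk$ for the coefficients of $\gamma$. It is solvable over $\hk$, hence over $\mk$ by faithful flatness. Now Theorem~\ref{thm:family}(ii) applies.

Conversely, let $\lambda_1,\ldots,\lambda_\ell$ be the eigenvalues of $\xi$, with $\lambda_1$ and $\lambda_2$ non-semisimple. In Lemma~\ref{lemma:glue} take $f=f_\xi$, the solution with $\gamma^{x-\lambda_i}=\rho$ on each $E_i$, and all $y_i=0$. The resulting $s\in\cals(\mc)$ is preserved when the generators $z_i=x-\lambda_i$ are rescaled independently, so all the $\theta_i$ lie in $\der_s$. By (\ref{eq:D}), the algebra $\cala_s$ over $\mk$ is graded by the multidegree $\alpha$. The product $a*b=q^{\alpha_1\beta_2-\alpha_2\beta_1}ab$ defines a quantum deformation over $\mk$. Over $\hk$ it becomes $\cala_s^F$ with $F\neq0$, which by Theorem~\ref{thm:all} is not isomorphic to any $\cala_{s'}$.
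\end{proofof}

\begin{proofof}{Theorem~\ref{thm:nilpotent}}
By Theorems~\ref{thm:family} and~\ref{thm:rational} we have to classify the points of $\cals_\xi(\mk)$ up to a change of generator. Lemma~\ref{lemma:local} gives a generator $z$ over $\hk$ with $\gamma^z=\pm\rho$. It spans the module $N^\pm$, which is defined over $\mk$, so we can choose $z$ over $\mk$. For a fixed sign it is unique up to a unit of $\mk$.

If $z$ is invertible, then $\gamma^{1/z}=\mp\rho$. So we may take the upper sign and rescale $z$, which gives (c). Otherwise we are in (a) or (b). If $r=2$, then $\gamma^{z^*}=\mp\rho$, so (b) reduces to (a).

Modulo $h$, the pair $(N^+,N^-)$ equals $(\mc x,\mc x^{r-1})$ in (a) and $(\mc x^{r-1},\mc x)$ in (b), while in (c) both modules are spanned by units. This separates (c) from the other series, and (a) from (b) when $r\geq3$. Lastly, a surjection $\lqm\to\cala_s$ of comodule algebras sends $L$ to $u(X)$ for a generator $u$ with $\gamma^u=\rho$. Then $u$ spans $N^+$, which is impossible in (b) for $r\geq3$.
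\end{proofof}

\section{Matrices with a cubic minimal polynomial}\label{sec:examples}

For $r\leq2$ the condition $J(\gamma)=0$ is empty. For $r=3$ we can write $\tau=a+b(x_1+x_2)+cx_1x_2$, and (\ref{eq:expand}) shows that $\cals$ is the product of $\ma$ with the quadric
\[b^2-ac=\tfrac14,\]
which appears in \cite{fairon}. With $Y=X_2$, the relation (\ref{eq:rel}) becomes
\[TYTY-YTYT=\eta\bigl(a[Y,T]+b[Y^2,T]+c\,Y[Y,T]Y\bigr).\]
So every quantum deformation over $\mk$ of the variety of nilpotent $3\times3$ matrices satisfies such a relation. The series (a) and (b) of Theorem~\ref{thm:nilpotent} correspond to the points of the quadric that reduce modulo $h$ to the lines $a=0$, $b=\frac12$ and $a=0$, $b=-\frac12$, respectively. The series (c) corresponds to the points where $a$ is a unit.

For any $n$, the quantum homogeneous space of nilpotent matrices of \cite{dom} is a graded quotient of $\lqm$. It is therefore the member of the series (a) with $p=x^n$.

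\end{document}
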